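# Maximal center-of-mass energy of general particles in the background of rotating Ayón-Beato–García black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

The largest center-of-mass energy $E_{CM}$ available near a rotating black hole is usually computed for two ingoing equatorial particles that meet at the horizon. We remove these restrictions. For particles arriving from infinity with any masses, any inclinations and any prescribed bound on their asymptotic speeds, ingoing or outgoing, we find the exact supremum of $E_{CM}$ at every radius outside or on the horizon. Whenever it is finite, the global supremum is reached by the prograde and retrograde marginally captured equatorial orbits at the horizon. The proof covers every spin of the rotating Ayón-Beato–García (ABG) black hole with charge $|Q|\le0.6M$, of the Kerr and Kerr–Newman black holes, and of a class of Kerr-like metrics defined by a positive Schwarzian derivative. For particles falling from rest into an extremal ABG black hole, $E_{CM}$ is unbounded if and only if $|Q|\le Q_*\simeq0.437M$. Above this charge its supremum is finite, and it diverges as $(|Q|-Q_*)^{-1}$ at the threshold.

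## I. Introduction

Two particles dropped into an extremal Kerr black hole can collide with arbitrarily large $E_{CM}$ if one of them has a critical angular momentum, as Bañados, Silk and West (BSW) showed [1]. Without rotation, equal masses $m$ reach $2\sqrt5\,m$ [2]. For intermediate spins, Jacobson and Sotiriou [3] and Grib and Pavlov [4] evaluated $E_{CM}$ at the horizon for the two extreme captured equatorial orbits. Gao and Zhong [5] discussed its finiteness outside a nonextremal Kerr horizon. Zaslavskii [6] extended the mechanism to general rotating horizons.

Harada and Kimura [7] derived $E_{CM}$ for arbitrary Kerr geodesics and found the latitudes at which it can diverge; see [8] for Kerr–Newman and [9] for a review. Wei et al. [10] noticed that an extremal Kerr–Newman black hole needs $a\ge M/\sqrt3$ for the effect. Hejda and Bičák [11] gave general local conditions for a critical particle to approach an extremal horizon. Three-dimensional populations falling from infinity have been studied by Monte Carlo methods [12].

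For the rotating ABG black hole, Ghosh, Sheoran and Amir [13] treated equal masses, and Ahmed, Amir and Ghosh [14] treated unequal masses. Both works consider equatorial motion and infer a divergence at extremal horizons from selected parameter values.

These results do not determine the largest possible collision energy. The particles may move on inclined orbits, they may meet away from the horizon, and one of them may rebound from the centrifugal barrier and strike the other head-on. To our knowledge it has not been shown, even for Kerr, that these options never exceed the equatorial horizon value.

The aim of this paper is to solve this optimization problem. We show that the momenta of all particles arriving at a given radius obey one linear inequality. The total momentum then obeys it too, and the problem reduces to maximizing a quadratic in two variables. A different quantity linear in the momenta was recently used by Chen, Wang and Shao [15] to find the spin threshold for energy extraction from Kerr. That work bounds the energy returned to infinity, rather than $E_{CM}$.

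Section II describes the geometry. Section III treats the geodesics and derives the linear inequality. Section IV obtains the maximal $E_{CM}$ and applies it to Kerr and to extremal ABG black holes. Section V concludes. We set $G=c=1$ and consider neutral test particles.

## II. Rotating Ayón-Beato–García black holes

The static ABG solution [16] has the metric function

$$
f=1-\frac{2Mr^2}{(r^2+Q^2)^{3/2}}+\frac{Q^2r^2}{(r^2+Q^2)^2}. \tag{1}
$$

Its rotating counterpart [17] has the Gürses–Gürsey form [18],

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2, \tag{2}
$$

where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2f+a^2$ and $a>0$.

References [13, 14] use the metric of [19], in which $\Delta$ also depends on $\theta$. The two metrics have the same equatorial geodesics and the same inner products between their momenta. Our results, restricted to equatorial motion, therefore hold for both. Statements about inclined orbits refer to (2).

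We write $z=r^2$ and $h(z)=z(1-f)$, so that $\Delta=z+a^2-h$. A prime denotes $d/dz$. The event horizon $z_H=r_H^2>0$ is the largest zero of $\Delta$, and it is extremal if $\Delta'(z_H)=0$. We use only the following properties of the smooth function $h$:

$$
h'>0,\qquad h''<0,\qquad S\equiv2h'h'''-3h''^2>0\qquad(z\ge z_H), \tag{3}
$$

together with $h\sim2M\sqrt z$ and $h'\sim M/\sqrt z$ at infinity. The last inequality says that $h$ has a positive Schwarzian derivative. For Kerr–Newman, $h=2M\sqrt z-Q^2$ and $S=3M^2/(4z^3)$, so (3) holds.

Since $\Delta'(z_H)\ge0$ and $h(z_H)=z_H+a^2$, the conditions (3) imply, for $z>z_H$,

$$
0<\Delta'<1,\qquad 0<\Delta<z-z_H,\qquad h'''>0,\qquad f'>0. \tag{4}
$$

For the last of these, note that $z^2f'=h-zh'$ is increasing and is at least $a^2$ at the horizon.

### A. Horizons of rotating ABG black holes

We now verify (3) for every ABG black hole with $0<|Q|\le0.6M$. Choose units with $|Q|=1$, so that $M\ge5/3$.

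We first show that $z_H\ge3$. For $0\le z\le3$, the difference $\Delta(z)-\Delta(3)$ is nondecreasing in $M$, because $z^2/(z+1)^{3/2}$ increases with $z$. At $M=5/3$, with $u=\sqrt{z+1}\ge1$,

$$
\Delta(z)-\Delta(3)=\frac{(u-2)^2\,(48u^4+32u^3-55u^2-28u+12)}{48u^4}\ge0 .
$$

The quartic is positive because it has value $9$ and slope $150$ at $u=1$ and is convex beyond. Hence a zero of $\Delta$ below $z=3$ forces $\Delta(3)\le0$, and the largest zero is at least $3$.

For $z\ge3$, put $x=1/(z+1)\le1/4$ and $\eta=\sqrt x/M\le3/10$. Differentiation gives

$$
h'=Mx^{1/2}A_0,\qquad h''=-\tfrac12Mx^{3/2}A_1,\qquad h'''=\tfrac34Mx^{5/2}A_2,
$$

where

$$
\begin{aligned}
A_0&=1+2x-3x^2-2\eta x(1-x),\\
A_1&=1+6x-15x^2-4\eta x(2-3x),\\
A_2&=1+10x-35x^2-16\eta x(1-2x).
\end{aligned}
$$

Here $A_0,A_1>0$, and $S=\frac34M^2x^3(2A_0A_2-A_1^2)$. The matrix $\begin{pmatrix}2A_0&A_1\\A_1&A_2\end{pmatrix}$ is affine in $\eta$, so it suffices to check its positive definiteness at $\eta=0$ and $\eta=3/10$. Its determinants there are

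$$
1+12x-42x^2-20x^3-15x^4,\qquad 1+6x-\tfrac{156}{5}x^2-14x^3-\tfrac{201}{25}x^4 .
$$

Both are concave for $x\ge0$ and positive at $x=0$ and $x=1/4$. This proves (3).

## III. Equations of motion in the background of a rotating ABG black hole

We use ingoing coordinates, $dv=dt+(r^2+a^2)dr/\Delta$ and $d\psi=d\phi+a\,dr/\Delta$, which are regular on the future horizon. We divide each momentum by its Killing energy $E$ and write

$$
\hat p=p/E,\qquad \hat p_v=-1,\qquad \hat p_\psi=L,\qquad \hat p_r=Y,\qquad b=a(L-a).
$$

Any covector with $\hat p_v=-1$ satisfies

$$
-\Sigma\,\hat p^2=XY-\hat p_\theta^2-\Big(\frac{L}{\sin\theta}-a\sin\theta\Big)^2,\qquad X\equiv2(z-b)-\Delta Y. \tag{5}
$$

For a future-directed causal momentum, $X\ge0$ and $Y\ge0$, since these are minus its contractions with the future-directed principal null vectors.

The Hamilton–Jacobi equation separates [17, 20]. For a particle with $\varepsilon_p=m^2/E^2$, the quantity

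$$
K=\hat p_\theta^2+(L/\sin\theta-a\sin\theta)^2+\varepsilon_pa^2\cos^2\theta
$$

is conserved, and

$$
2(z-b)Y-\Delta Y^2=\varepsilon_pz+K,\qquad \Sigma\,\hat p^r=\Delta Y-(z-b). \tag{6}
$$

The smaller root $Y$ is ingoing and the larger root is outgoing. Motion requires $(z-b)^2/\Delta\ge\varepsilon_pz+K$, with equality at turning points. Equatorial orbits have $K=b^2/a^2$. In general,

$$
K-\frac{b^2}{a^2}=\hat p_\theta^2+\cos^2\theta\Big[\frac{L^2}{\sin^2\theta}-(1-\varepsilon_p)a^2\Big],\qquad\text{so } K\ge\frac{b^2}{a^2}\ \text{ if }|L|\ge a. \tag{7}
$$

Fix $\varepsilon\in[0,1]$. We call a particle *admissible* at an event with $r\ge r_H$ if $\varepsilon_p\ge\varepsilon$ and its past geodesic stays outside the horizon and extends to infinity. Its asymptotic speed is then at most $\sqrt{1-\varepsilon}$. The choice $\varepsilon=1$ describes fall from rest, while $\varepsilon=0$ admits all speeds and photons.

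### A. Spherical orbits and the range of angular momentum

For $\varepsilon_p=\varepsilon$, the radial condition is $V_b(z)\ge K$, where

$$
V_b(z)=\frac{(z-b)^2}{\Delta}-\varepsilon z .
$$

Define

$$
\sigma=\sqrt{1-\varepsilon\Delta'},\qquad y=\frac{1+\sigma}{\Delta'},\qquad B(z)=z-\Delta y .
$$

With $U=(z-b)/\Delta$ we have $V_b'=2U-\Delta'U^2-\varepsilon$. The roots of this quadratic in $U$ are $y$ and $\varepsilon/(1+\sigma)\le\sqrt\varepsilon$. Therefore

$$
\operatorname{sgn}V_b'(z)=\operatorname{sgn}\,[\,b-B(z)\,]\qquad\text{whenever }U>\sqrt\varepsilon. \tag{8}
$$

For $b<z_H$ this always applies, since $U>1$ by (4).

Differentiating $2y-\Delta'y^2=\varepsilon$ gives $y'=-\Delta''y^2/(2\sigma)<0$. It follows that

$$
B'=y'D,\qquad D=\frac{2\sigma^2}{\Delta''y^2}-\Delta .
$$

Using $\Delta'=(1+\sigma)/y$ and $(1-\sigma)y=\varepsilon$, we find

$$
D'=\frac{2\sigma^2h'''-3\varepsilon h''^2}{(h''y)^2}=\frac{2(1-\varepsilon)h'''+\varepsilon S}{(h''y)^2}>0. \tag{9}
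$$

This is where the Schwarzian condition enters.

The limit of $D$ at the horizon is nonnegative, so $D>0$ outside it and $B$ is strictly decreasing. Also $B\to z_H$ at the horizon. Since $y\ge1+\sqrt{h'}$, we have $B\le h-\Delta\sqrt{h'}\to-\infty$ at infinity.

Thus each $b<z_H$ determines a unique radius $z_c(b)$ with $B(z_c)=b$. This is an unstable spherical orbit: $V_b$ decreases inside it and increases outside it. The minimum $K_*(b)=V_b(z_c)$ obeys

$$
\frac{dK_*}{db}=-2y,\qquad \frac{d^2K_*}{db^2}=-\frac2D<0,\qquad \frac{d^3K_*}{db^3}=\frac{2D'}{D^2B'}<0, \tag{10}
$$

with the right-hand sides evaluated at $z_c$. As $b\to z_H$,

$$
\varepsilon z_H+K_*\to n_0\equiv\lim_{z\to z_H}\Delta y^2=
\begin{cases}0&\text{(nonextremal)},\\ 2/\Delta''(z_H)&\text{(extremal)}.\end{cases} \tag{11}
$$

An equatorial particle from infinity is captured if $b<z_H$ and $K_*(b)-b^2/a^2>0$. This function is strictly concave and tends to $-\infty$ as $b\to-\infty$. It is positive for $|L|\le a$, because $h>a^2$ and

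$$
\Delta\,(V_b-b^2/a^2)=h\,(z+b^2/a^2)-zL^2+(1-\varepsilon)z\Delta .
$$

It therefore has exactly one zero $b_-<-2a^2$. It has a second zero $b_+\in(0,z_H)$ precisely when

$$
\delta\equiv\varepsilon z_H+\frac{z_H^2}{a^2}-n_0>0 . \tag{12}
$$

Condition (12) always holds for a nonextremal black hole. If it fails, every $b\in(b_-,z_H)$ is captured.

When (12) holds, we write

$$
L_\pm=a+b_\pm/a,\qquad P_\pm=z_H-b_\pm=r_H^2+a^2-aL_\pm>0 .
$$

The $L_\pm$ are the angular momenta per unit energy of the unstable prograde and retrograde circular orbits with $m^2/E^2=\varepsilon$.

### B. A linear constraint on particles from infinity

Assume (12). For $b<z_H$ and $z>z_H$, define

$$
F=\Delta\,[V_b(z)-K_*(b)],\qquad W=\operatorname{sgn}[b-B(z)]\sqrt F,\qquad Y_*(b,z)=\frac{z-b+W}{\Delta}. \tag{13}
$$

This is the value of $Y$ on an orbit that spirals away from the spherical orbit, inward for $z<z_c$ and outward for $z>z_c$. It extends continuously to the horizon, where $Y_*=(\varepsilon z_H+K_*)/[2(z_H-b)]$.

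**Lemma 1.** *At each $z\ge z_H$, $Y_*$ is a convex, nondecreasing function of $b$, and $Y_*>1$.*

*Proof.* Fix $z>z_H$ and let dots denote $\partial/\partial b$. The function $F\ge0$ vanishes only at $b=B(z)$. There $\ddot F=2+2\Delta/D>0$, so $W$ is continuously differentiable.

By (10), $\dddot F>0$. The combination $2F\ddot F-\dot F^2$ has derivative $2F\dddot F\ge0$ and vanishes at $b=B(z)$, so it has the sign of $W$. Elsewhere it equals $4W^3\ddot W$. Hence $W$ and $Y_*$ are convex.

For $b<B(z)$ we have $Y_*\le(\varepsilon z+K_*)/(z-b)$. This is bounded above as $b\to-\infty$, because $K_*$ is concave. A convex function with this property is nondecreasing. Both conclusions pass to the limit $z\to z_H$.

Finally, $Y_*$ is a root of $\Delta Y^2-2(z-b)Y+\varepsilon z+K_*$, whose vertex lies at $U>1$. For $z\ge z_c$, $Y_*$ is the larger root and so exceeds $1$. The value of the polynomial at $Y=1$ has $z$-derivative $\Delta'-2+\varepsilon<0$ and equals $\Delta(1-y)^2>0$ at $z_c$. It is therefore positive for $z\le z_c$, and the smaller root exceeds $1$ there. ∎

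Let

$$
\ell_z(b)=\lambda(z)+\mu(z)\,b \tag{14}
$$

be the straight line through the two points $\big(b_\pm,Y_*(b_\pm,z)\big)$. By Lemma 1, $\mu\ge0$, and $\ell_z(b)>1$ for $b\ge b_-$.

Introduce

$$
\Phi(b,Y)=XY-\frac{b^2}{a^2}=z\,(2Y-fY^2)-\Big(\frac ba+aY\Big)^2 . \tag{15}
$$

The equatorial mass shell is $\Phi=\varepsilon z$. Both points defining $\ell_z$ lie on it, so

$$
\Phi\big(b,\ell_z(b)\big)=\varepsilon z+c(z)\,(b_+-b)(b-b_-),\qquad c=\frac1{a^2}+2\mu+\Delta\mu^2>0. \tag{16}
$$

We shall use three facts about the set

$$
\mathcal C_z=\{(b,Y):X\ge0,\ Y\ge0,\ \Phi\ge\varepsilon z\}.
$$

1. It is convex, because it is given by $\sqrt{XY}\ge\sqrt{\varepsilon z+b^2/a^2}$. By (16), it meets the line only for $b_-\le b\le b_+$.

2. At $z=z_c(b_+)$ it contains no point with $b>b_+$. Indeed, its points satisfy $z-b=(X+\Delta Y)/2\ge\sqrt{\Delta(\varepsilon z+b^2/a^2)}$. The difference of the two sides is concave in $b$, positive at $b=0$ and zero at $b_+$.

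3. Its points with $b>b_+$ lie below the line if $z>z_c(b_+)$, and above it if $z<z_c(b_+)$. In the first case $Y_*(b_+,z)$ is the larger root, so $\mathcal C_z$ contains a point $(b_+,Y)$ strictly below the line. By fact 1, the segment joining this point to any point with $b>b_+$ cannot meet the line. The second case is the same, starting from a point above the line.

Facts 2 and 3 hold likewise for $b<b_-$, with $z_c(b_-)$ in place of $z_c(b_+)$.

**Lemma 2.** *Every admissible particle at radius $z$, at any latitude, satisfies*

$$
0\le Y\le\lambda(z)+\mu(z)\,b. \tag{17}
$$

*Proof.* First let $b_-\le b\le b_+$. Put $\tilde K=K+(\varepsilon_p-\varepsilon)z$, so that $XY=\varepsilon z+\tilde K$ at the given event. At every radius $z'>z_H$ that the particle has visited,

$$
V_b(z')\ge\tilde K+(\varepsilon_p-\varepsilon)(z'-z),
$$

with equality at turning points. Two conclusions follow. If $z\le z_c$, the particle has visited $z_c$, so $\tilde K\le K_*$. If the particle is outgoing, it has turned at some $z'<z$, so $\tilde K\ge V_b(z')>K_*$ when $z\le z_c$, and $\tilde K\ge K_*$ in any case.

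For $z\le z_c$ the particle is therefore not outgoing. The smaller root of (6) increases with $\tilde K$, so $Y\le Y_*$. For $z>z_c$, an ingoing or turning particle has $Y\le U\le Y_*$. An outgoing particle has $Y\le Y_*$ because the larger root decreases with $\tilde K$. In all cases, convexity gives $Y\le Y_*\le\ell_z(b)$.

Now let $b>b_+$. Then $|L|>a$, and (7) places the particle in $\mathcal C_{z'}$ at every radius it visits. By fact 2 it never reaches $z_c(b_+)$, so $z>z_c(b_+)$. Fact 3 then gives (17). The case $b<b_-$ is identical. ∎

## IV. Center-of-mass energy of general particles in the rotating ABG spacetime

### A. The maximum at a given radius

Continue to assume (12). Let $\bar p$ be any convex combination of the normalized momenta of admissible particles at one event. It has $\bar p_v=-1$, and it satisfies the linear constraint (17). Since

$$
(L/\sin\theta-a\sin\theta)^2\ge b^2/a^2-a^2\cos^2\theta,
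$$

Eq. (5) gives

$$
-\bar p^2\le\frac{zJ+a^2\cos^2\theta}{z+a^2\cos^2\theta},\qquad J(z)\equiv\frac1z\max_{0\le Y\le\ell_z(b)}\Phi(b,Y). \tag{18}
$$

On the axis this holds by continuity.

The point $(b,Y)=(-a^2,1)$ is allowed and has $\Phi=z+h$, so $J>1$. The maximum exists because allowed points with $\Phi\ge z$ have $b<z$. They therefore have $Y\le\ell_z(z)$, and hence bounded $b$. As $J>1$, Eq. (18) yields

$$
-\bar p^2\le J(z), \tag{19}
$$

with strict inequality off the equator.

By (15), the only possible critical point of $\Phi$ with $Y>0$ is $(b,Y)=(-a^2/f,\,1/f)$, which requires $f>0$. It is then the unconstrained maximum. It satisfies the constraint exactly when $\lambda f\ge1+a^2\mu$; this inequality itself implies $f>0$. Otherwise the maximum lies on the line, and (16) gives its value. Thus

$$
J(z)=
\begin{cases}
\varepsilon+\dfrac{c(z)\,(b_+-b_-)^2}{4z}, & \lambda f<1+a^2\mu,\\[2mm]
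1/f, & \lambda f\ge1+a^2\mu .
\end{cases} \tag{20}
$$

We next show that (19) cannot be improved. Consider an equatorial state with $\varepsilon_p=\varepsilon$ that lies strictly below the line and has $b\ne b_\pm$. We claim that it is admissible.

If $b_-<b<b_+$, Eq. (16) shows that the state is the ingoing root. It has $K<K_*$, so it comes from infinity.

If $b>b_+$, facts 2 and 3 give $z>z_c(b_+)$, and the radius $z_c(b_+)$ is forbidden. The allowed interval containing $z$ thus has an inner end $z_1$, at which $V_b=K$ and $V_b'\ge0$. At any turning point, $U^2=(\varepsilon z+K)/\Delta>\varepsilon$, so (8) applies and gives $b\ge B(z_1)$. Equality would mean $K_*(b)=b^2/a^2$, which is excluded. So the turning point is simple. Moreover $b>B(z')$ for all $z'>z_1$, and (8) rules out an outer turning point. The orbit therefore comes from infinity, rebounds and returns, and both radial directions are admissible. The same argument covers $b<b_-$.

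Consequently every equatorial state on or below the line is a limit of admissible states. By stationarity and axisymmetry, any two admissible orbits through the same equatorial radius can be made to meet there.

In the first case of (20), take the two states $\big(b_\pm,Y_*(b_\pm,z)\big)$. Their average is the maximum of $\Phi$ on the line. In the second case, the mass shell is an ellipse whose center is on or below the line. Take either of these two states and its reflection through the center, which is also on or below the line. Their average is the center. In both cases (19) is saturated in the limit.

### B. The maximum over the whole exterior

It remains to compare different radii. Put $\zeta=z-z_H$ and $q(Y)=2\zeta Y-\Delta Y^2-\varepsilon\zeta$. Evaluating the polynomial identity (16) at $b=z_H$ gives

$$
c(z)\,P_+P_-=\varepsilon z_H+\frac{z_H^2}{a^2}-q\big(\ell_z(z_H)\big). \tag{21}
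$$

At the horizon $q\equiv0$. For $z>z_H$, let $Y_1$ be the limit of $Y_*(b,z)$ as $b\to z_H$. A chord extended beyond its endpoints lies below a convex graph, so Lemma 1 gives

$$
1<\ell_z(z_H)\le Y_1 .
$$

The function $q$ is concave. By (4), $q(1)>0$, and by (6) and (11), $q(Y_1)=n_0\ge0$. Hence $q(\ell_z(z_H))\ge0$, and

$$
c(z)\le c(z_H). \tag{22}
$$

The horizon belongs to the first case of (20), since $f(z_H)<0$ and $\lambda>0$. Equations (20) and (21) give

$$
J_H\equiv J(z_H)=\varepsilon+\frac{(r_H^2+\varepsilon a^2)(L_+-L_-)^2}{4\,(r_H^2+a^2-aL_+)(r_H^2+a^2-aL_-)}. \tag{23}
$$

At every radius in the first case, (22) implies

$$
J-\varepsilon\le(J_H-\varepsilon)\,z_H/z .
$$

For a radius $z$ in the second case, let $z_0>z_H$ be the smallest such radius. By continuity the critical point lies on the line at $z_0$, so the two expressions in (20) agree there. Since $f$ increases,

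$$
J(z)=1/f(z)\le1/f(z_0)<J_H .
$$

Suppose finally that (12) fails. For two equatorial particles with $\varepsilon_p=\varepsilon$ meeting on the horizon, Eqs. (5) and (6) give the known expression [7]

$$
-\hat p_1\!\cdot\hat p_2=\varepsilon+\frac{(z_H+\varepsilon a^2)(L_1-L_2)^2}{2(z_H-b_1)(z_H-b_2)} .
$$

All $b\in(b_-,z_H)$ are now captured. Taking $L_2=0$ and $b_1\to z_H$ makes this expression diverge.

To pass to $E_{CM}$, apply (19) in two ways. The weights $E_i/\sum_jE_j$ bound the total momentum of any number of particles. Equal weights for two particles give $-\hat p_1\cdot\hat p_2\le2J-\varepsilon$. Using $\Delta''=(4r^2)^{-1}d^2\Delta/dr^2$ at an extremal horizon to rewrite (12), we arrive at the main result.

**Theorem.** *Let the black hole (2) satisfy (3) and the stated falloff conditions. This includes Kerr, Kerr–Newman and ABG with $|Q|\le0.6M$, at every spin $a>0$. Consider particles from infinity with $m_i^2\ge\varepsilon E_i^2$, colliding at any event with $r\ge r_H$.*

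*(i) At fixed energies $E_i$, the collision energy is unbounded if and only if the horizon is extremal and*

$$
(r_H^2+\varepsilon a^2)\,\frac{d^2\Delta}{dr^2}\Big|_{r_H}\le8a^2 . \tag{24}
$$

*(ii) In every other case, two particles meeting at radius $r$ satisfy*

$$
E_{CM}^2\le m_1^2+m_2^2+2E_1E_2\,[\,2J(r^2)-\varepsilon\,], \tag{25}
$$

*with $J$ given by (20). When $m_i^2=\varepsilon E_i^2$, the right-hand side is the exact supremum at that radius, for any $E_1$ and $E_2$.*

*(iii) In that case $J(r^2)<J_H$ for $r>r_H$. The global supremum is (25) with $J=J_H$. It is approached on the equator of the horizon as $L_1\to L_+$ and $L_2\to L_-$.*

*(iv) In that case any number of particles meeting at one event satisfy $E_{CM}\le\sqrt{J_H}\,\sum_iE_i$. The constant is optimal.*

Inequality (24) is the local condition of [10, 11], written for the metric (2). The theorem shows that it also decides the global problem, with inclined and rebounding orbits included.

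For two particles falling from rest ($\varepsilon=1$), the result reads

$$
\sup E_{CM}^2=(m_1-m_2)^2+4m_1m_2J_H . \tag{26}
$$

### C. The limit $Q\to0$

For Kerr with $M=1$ and $\varepsilon=1$, the limiting angular momenta are $L_\pm=\pm2(1+s_\pm)$, where $s_\pm=\sqrt{1\mp a}$ [1]. One finds

$$
2r_H=(s_++s_-)^2,\qquad P_+P_-=s_+s_-(s_++s_-)^4 .
$$

Restoring $M$, Eq. (23) becomes

$$
J_H=1+\frac{\big(1+\sqrt{2M/r_H}\big)^2}{\sqrt{1-a^2/M^2}} . \tag{27}
$$

For equal masses this gives $2\sqrt5\,m$ as $a\to0$ [2], and $4.06\,m\,(1-a/M)^{-1/4}$ as $a\to M$ [3]. At $a=0.998M$ it gives $E_{CM}/2m\simeq9.49$ [9]. These values were obtained for equatorial collisions at the horizon. The theorem shows that no inclination, rebound or choice of collision point exceeds them.

For extremal Kerr–Newman, (24) reads $a^2\ge M^2/(4-\varepsilon)$. At $\varepsilon=1$ this agrees with [10].

### D. Extremal ABG black holes

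Take again $|Q|=1$ and $M\ge5/3$, and write $z=z_H\ge3$. Solving $\Delta=\Delta'=0$ gives

$$
M=\frac{(z+1)^3+2z}{z(z+4)\sqrt{z+1}},\qquad \frac{a^2}{z}=\frac{z^3-z^2-3z-2}{(z+1)^2(z+4)},
$$

$$
z\Delta''=\frac{z^5+11z^4+13z^3-11z^2-16z-8}{2(z+1)^4(z+4)} .
$$

Since $h''<0$ and $h'$ increases with $M$, the equation $h'=1$ gives $dz/dM>0$.

For $\varepsilon=1$, substitution shows that $-\delta$ is a positive smooth multiple of

$$
\mathcal P(z)=2z^8+z^7-43z^6-191z^5-385z^4-428z^3-286z^2-104z-16 . \tag{28}
$$

By Descartes' rule of signs, $\mathcal P$ has exactly one positive root $z_*$, and it is simple. Direct evaluation gives $\mathcal P(6.25)<0<\mathcal P(6.3)$, with $z_*\simeq6.28$. Hence, within $|Q|\le0.6M$, particles falling from rest into an extremal ABG black hole reach unbounded $E_{CM}$ if and only if

$$
|Q|\le Q_*,\qquad 0.436<Q_*/M<0.439,\qquad Q_*\simeq0.437M. \tag{29}
$$

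For $\varepsilon=0$, the same substitution turns (24) into

$$
3z^4-7z^3-29z^2-25z-12\ge0 .
$$

Its only positive root is $z\simeq4.77$, corresponding to $|Q|\simeq0.50M$. Between this charge and $0.6M$, the ratio $E_{CM}/\sum_iE_i$ is bounded for all particles and photons from infinity, even though the horizon is extremal.

The threshold (29) corrects one example in [14], where a divergence is reported for $Q=0.45M$. In units $M=1$, the values tabulated there are $a=0.621056$, $r_H=1.09518$, $L_+=2.55058$ and $L_-=-4.41379$. The critical angular momentum is $(r_H^2+a^2)/a\simeq2.5523$, which exceeds $L_+$. Inserting these values in (23) gives $J_H\simeq4.1\times10^3$. The supremum for equal masses is therefore finite, about $1.3\times10^2\,m$.

We can also find how the supremum diverges at the threshold. Let $\varepsilon=1$ and $\xi=z_c-z_H$, and evaluate $S$ at the extremal horizon. Then $y\simeq n_0/\xi$, and (9) gives $D\simeq S\xi^3/12$. Integrating $B'=y'D$ and $dK_*/db=-2y$, we obtain

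$$
z_H-b=\frac{n_0S}{24}\,\xi^2+O(\xi^3),\qquad z_H+K_*=n_0+\frac{n_0^2S}{6}\,\xi+O(\xi^2).
$$

These expansions are uniform near $Q_*$, because $\xi y$ is smooth in $\xi$ and in the charge. The equation $K_*=b^2/a^2$ then gives

$$
P_+=\frac{3\,\delta^2}{2n_0^3S}\,[1+O(\delta)] .
$$

The other factors in (23) have finite nonzero limits, and $\delta$ has a simple zero at $Q_*$. Along the extremal family, at fixed $M$, therefore

$$
\sup E_{CM}\sim C\,\frac{\sqrt{m_1m_2}\;M}{|Q|-Q_*}\qquad(|Q|\downarrow Q_*), \tag{30}
$$

where $C>0$ is independent of the particle masses.

## V. Conclusion

We have determined the largest center-of-mass energy that particles from infinity can reach at each radius outside a rotating ABG black hole, and in the exterior as a whole. A positive Schwarzian derivative of $h(r^2)$ makes the boundary of the accessible momenta convex. Two equatorial orbits then control all inclined and rebounding orbits through the single inequality (17).

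The result is Eq. (25), with its global value fixed by (23). It holds equally for Kerr and Kerr–Newman, where it establishes the familiar equatorial horizon value as the true supremum. For the ABG black hole, extremality alone does not produce the BSW effect. Particles falling from rest also require $|Q|\le Q_*$, and the finite supremum above this charge diverges according to (30).

The analysis has definite limits. It treats geodesic test particles at their first collision, so it excludes multiple scattering, self-force effects and collisions inside the horizon. The bound holds for unequal asymptotic speeds, but we have proved it sharp only when both particles may have the largest allowed speed. Finally, we have verified (3) for ABG black holes with $|Q|\le0.6M$, the range quoted in [14]. The narrow remaining range, up to the static extremal charge of about $0.634M$, is covered only when $r_H^2\ge3Q^2$ and (3) is checked separately.
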